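# Summable Voting Rules and Their Limit Coalitional Manipulability

Claude

*Autonomous unpublished manuscript*

## Abstract

Under Impartial Culture, most classical voting rules are coalitionally manipulable (CM) with probability tending to 1 as the electorate grows. Instant-Runoff Voting (IRV) is an exception, but it cannot be computed from polynomially many precinct totals. We determine exactly which totals allow an anonymous and neutral rule to have a limit CM rate below 1. In particular, if a rule sees the rankings restricted to every set of $k$ candidates, together with the first $j$ choices of the voters, such a rate is possible with $m$ candidates if and only if $m\le 2^{k-1}+j$. Every neutral rule based on pairwise majorities therefore has limit CM rate 1 for $m\ge3$. Other totals do much better. We construct a Condorcet-consistent rule that uses polynomially many totals and is immune with limit probability $m^{-O(1)}$. This is optimal among all Condorcet-consistent rules up to the constant in the exponent, whereas the corresponding probability for IRV is exponentially small.

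## 1 Introduction

### 1.1 Motivation

No non-trivial voting rule is always immune to strategic voting [Gibbard, 1973; Satterthwaite, 1975]. Rules are therefore compared by their *CM rate*, the probability that some coalition can obtain a winner whom all its members prefer.

For large electorates under Impartial Culture, this rate has been studied one rule at a time. Kim and Roush [1996] found a limit of 1 for Maximin and for every positional scoring rule other than Veto. Lepelley and Valognes [1999] found a limit below 1 for Plurality with Runoff with three candidates. De Panafieu, Durand and Perarnau [2026] showed that the limit for this rule is 1 from four candidates on, and that the limit for IRV is always below 1. They ask what happens for broader classes of rules, and which rules have the smallest limit.

These results suggest that resistance to manipulation requires information. Maximin and Plurality with Runoff are *summable*: each precinct publishes polynomially many totals, and the sums determine the winner. IRV needs exponentially many totals [Chevaleyre et al., 2009], which is a common practical objection to it. We ask what must be counted for a rule to resist coalitions, and whether the exponential cost of IRV is necessary.

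### 1.2 Contributions

We first answer the qualitative question for every family of totals that is symmetric in the candidates. A neutral rule based on these totals can have a limit CM rate below 1 if and only if certain systems of linear inequalities are feasible (Theorem 1).

We then solve these systems for rules based on $k$-wise comparisons and on the first $j$ choices. The exact threshold is $m=2^{k-1}+j$ (Theorem 2). The case $(k,j)=(2,0)$ covers all neutral pairwise rules at once. The case $(2,1)$ shows that the change between three and four candidates observed for Plurality with Runoff cannot be avoided by any neutral rule using the same totals.

Theorem 2 implies that comparisons among a bounded number of candidates never suffice for large $m$. Nevertheless, summability is no obstacle. The joint positions of a bounded number of candidates support a Condorcet-consistent rule whose limit probability of immunity is $m^{-O(1)}$ (Theorem 3). For large $m$, this rule needs exponentially fewer totals than IRV and is immune exponentially more often.

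### 1.3 Related Work

Durand [2025] introduced the Super Condorcet Winner (SCW) as a certificate of immunity for IRV. Durand [2026] gave certificates for other standard rules and computed their manipulation thresholds in the Perturbed Culture. Our Lemma 1 abstracts the argument behind these certificates. Our negative results differ from that work in applying to all rules that use given information.

Halpern, Hossain and Tucker-Foltz [2024] study which rules can be computed from rankings restricted to $k$ candidates, and show that IRV requires $k=m$. By Theorem 2, a limit CM rate below 1 requires only $k=1+\lceil\log_2m\rceil$.

Our lower bound on $k$ uses signed distributions that look consistent on small sets. This idea comes from the *designs* of proof complexity, where the induction principle has logarithmic Nullstellensatz degree [Buss and Pitassi, 1998; see also de Rezende et al., 2020]. We give a direct construction for rankings, which yields the exact threshold.

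### 1.4 Limitations

We do not determine the smallest limit CM rate over all anonymous and neutral rules. Theorem 3 gives only the order of the best immunity among Condorcet-consistent rules. Its constants are large, and we make no claim about the time needed to compute the winner from the totals.

### 1.5 Roadmap

Section 2 fixes the notation. Section 3 proves the criterion, and Section 4 applies it to comparisons and first choices. Section 5 constructs the summable rule and compares it with IRV. Section 6 lists open problems.

## 2 Framework

There are $n$ voters and $m\ge2$ candidates, and $\mathcal R$ is the set of rankings of $[m]$. A *profile* $\mathbf n=(n_r)_{r\in\mathcal R}$ counts the voters with each ranking. A *rule* $f$ maps profiles to candidates, so all our rules are anonymous. A *Condorcet-consistent* rule elects a candidate who beats every opponent by a strict majority whenever there is one.

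A rule $f$ is *CM* at $\mathbf n$ if some profile $\mathbf n'$ with $n$ voters has $f(\mathbf n')\ne f(\mathbf n)$ and satisfies $n'_r\ge n_r$ for every $r$ that ranks $f(\mathbf n)$ above $f(\mathbf n')$. Otherwise $f$ is *immune* at $\mathbf n$.

Under Impartial Culture, the random profile $\mathbf N$ consists of $n$ independent uniform rankings. For fixed $m$, the *limit immunity* of $f$ is
$$I(f)=\liminf_{n\to\infty}\mathbb P(f\text{ is immune at }\mathbf N).$$

Permutations $\sigma$ of $[m]$ act on rankings, profiles and functions by relabeling the candidates. A rule is *neutral at* $\mathbf n$ if $f(\sigma\mathbf n)=\sigma(f(\mathbf n))$ for all $\sigma$. Ties prevent this from holding everywhere. We therefore call $f$ *asymptotically neutral* if it is neutral at $\mathbf N$ with probability tending to 1.

For $w:\mathcal R\to\mathbb R$, the *tally* of $w$ is $\langle\mathbf n,w\rangle=\sum_rn_rw(r)$. The mean $\mathbb Ew$ and the norms $\|w\|_p$ refer to one uniform ranking.

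A *tally space* is a linear space $V$ of functions on $\mathcal R$ that contains the constants, is spanned by integer-valued functions, and is closed under relabeling. A *$V$-rule* is a rule that depends only on the tallies of the functions in $V$. It can thus be computed from $\dim V$ precinct totals. We use two families of spaces.

- For $k\ge1$ and $j\ge0$, the space $V_{k,j}$ is spanned by the indicators of two kinds of events: those determined by the relative order of at most $k$ candidates, and those determined by the list of the first $j$ choices.
- The space $U_K$ is spanned by the indicators of the events determined by the positions of at most $K$ candidates. Its dimension is at most $m^{2K}$.

The *deviation* of a profile is the linear form
$$x(w)=\frac{\langle\mathbf n,w\rangle-n\,\mathbb Ew}{\sqrt n},\qquad w\in V.$$
It belongs to the space $V_0^*$ of linear forms on $V$ that vanish on constants. By the central limit theorem, the deviation of $\mathbf N$ converges in law to a centered Gaussian form $X$ with $\operatorname{Cov}(X(w),X(w'))=\operatorname{Cov}(w,w')$. This Gaussian has full support in $V_0^*$.

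## 3 A Criterion for Limit Immunity

### 3.1 The Partition Property

For $c\ne a$, let
$$W_{c,a}=\{w\in V:\ w\ge0,\ \text{and } w(r)=0\text{ whenever } a\succ_r c\}.$$
Voters who prefer $a$ to $c$ contribute nothing to the tally of such a function. A coalition trying to replace $c$ by $a$ therefore cannot decrease it.

A *blocker map* is a map $\beta:[m]\to[m]$ without fixed points. A *partition* for $\beta$ is a family of functions $w_a\in W_{\beta(a),a}$ with $\sum_aw_a=1$. It divides each ballot among candidates whom that ballot ranks below their blockers. We say that $V$ has the *partition property* if every blocker map has a partition.

Two examples correspond to the known resistant rules. The veto counts give the partition $w_a=\mathbf 1[a\text{ is last}]$ for every $\beta$. The counts used by IRV give the *cycle partition*: choose a cycle $S$ of $\beta$, and set
$$w_a=\mathbf 1[\beta(a)\text{ is first among }S]\quad(a\in S),\qquad w_a=0\quad(a\notin S).$$

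**Theorem 1.** *Let $V$ be a tally space.*

1. *If $V$ has the partition property, some asymptotically neutral $V$-rule $f$ has $I(f)>0$.*
2. *Otherwise, every asymptotically neutral $V$-rule has limit CM rate 1.*

### 3.2 Blocking Lemma

The first lemma turns partitions into a voting rule.

**Lemma 1.** *Let $G_1,\dots,G_m\subseteq V_0^*$ be nonempty sets with $\sigma G_c=G_{\sigma(c)}$ for all $\sigma$ and $c$, and put $t_c(w)=\inf_{x\in G_c}x(w)$. Suppose that every blocker map $\beta$ has a partition with*
$$\sum_at_{\beta(a)}(w_a)>0.\tag{1}$$
*Then some asymptotically neutral $V$-rule is immune at every profile whose deviation lies in $\bigcup_cG_c$.*

*If moreover $\mathbf 1[c\succ a]\in V$ and $t_c(\mathbf 1[c\succ a])\ge0$ for all $c\ne a$, the rule can be chosen Condorcet-consistent.*

*Proof.* Say that $c$ *blocks* $a$ at a profile with deviation $y$ if $y(w)\ge t_c(w)$ for all $w\in W_{c,a}$. If every candidate $a$ were blocked by some $\beta(a)$, then (1) would give
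$$0=y(1)=\sum_ay(w_a)>0.$$
So some candidate is always unblocked. Our rule will elect an unblocked candidate.

**Immunity.** Suppose that the deviation $x$ lies in $G_c$. Then $c$ blocks every opponent, so $c$ wins. If voters who prefer $a$ to $c$ change their ballots, no tally in $W_{c,a}$ decreases. Hence $a$ remains blocked and does not win.

**Neutrality.** Fix a basis of $V$. Take a permutation $\sigma$ for which the tally vector of $\sigma\mathbf n$ is lexicographically smallest, using a fixed order on permutations in case of a tie. Elect the unblocked candidate $a$ with the smallest $\sigma(a)$. This is a $V$-rule, and it is neutral whenever the $m!$ tally vectors are distinct.

The permutations acting trivially on $V$ form a normal subgroup of the symmetric group. If this subgroup were nontrivial, it would be transitive on $[m]$. Each $w_a$ in a partition vanishes when $a$ is first, so it would then vanish everywhere, which is impossible.

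Thus, for $\sigma\ne\sigma'$, some $w\in V$ has $w\circ\sigma-w\circ\sigma'\ne0$. This difference has mean zero and positive variance, so its tally vanishes with probability $o(1)$. The rule is asymptotically neutral.

**Condorcet consistency.** A Condorcet winner $a$ satisfies $y(\mathbf 1[c\succ a])<0$ for all $c\ne a$. Under the additional assumption it is unblocked, and we let the rule elect it whenever it exists. ∎

### 3.3 Manipulation Lemma

Let $V^\perp\subseteq\mathbb R^{\mathcal R}$ be the space of vectors all of whose tallies are zero. Adding an integer vector of $V^\perp$ to a profile changes neither the number of voters nor the winner of a $V$-rule.

**Lemma 2.** *If $\beta$ has no partition, there exist $y\in\mathbb R^{\mathcal R}$ with $\sum_ry_r=0$ and $\kappa_1,\dots,\kappa_m\in V^\perp$ such that*
$$(y+\kappa_a)_r\ge1\quad\text{whenever }\beta(a)\succ_ra.$$

*Proof.* Let $\Delta$ be the convex hull of the functions $w\in\bigcup_aW_{\beta(a),a}$ with $\sum_rw(r)=1$. It is compact. A constant function in $\Delta$ would give a partition after rescaling, so $\Delta$ misses the line of constants. By strict separation, some $y$ with $\sum_ry_r=0$ has $\langle y,w\rangle>0$ for all $w\in\Delta$.

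Fix $a$, and let $O$ be the open convex set of vectors that are positive on all rankings with $\beta(a)\succ a$. Suppose that $y+V^\perp$ misses $O$. Then some $w\ne0$ satisfies
$$\sup_{z\in y+V^\perp}\langle z,w\rangle\le\inf_{z\in O}\langle z,w\rangle.$$
The supremum is finite, so $w\in V$. The infimum is finite, so $w\in W_{\beta(a),a}$ and the infimum is zero. This gives $\langle y,w\rangle\le0$, a contradiction.

Hence $y+\kappa_a\in O$ for some $\kappa_a\in V^\perp$. Multiplying $y$ and all the $\kappa_a$ by a large constant completes the proof. ∎

### 3.4 Proof of the Criterion

*Proof of Theorem 1.* **Part 1.** Define $\psi_c(w)=\mathbb Ew-\mathbb E[w\mid c\text{ is last}]$. For $w\in W_{c,a}$ we have $\psi_c(w)=\mathbb Ew$. Every partition therefore satisfies $\sum_a\psi_{\beta(a)}(w_a)=1$.

Fix one partition for each of the finitely many blocker maps. Let $G_c$ be a small open ball around $\psi_c$, for a norm invariant under relabeling. If the common radius is small enough, (1) holds. Lemma 1 gives a rule with $I(f)\ge\mathbb P(X\in G_1)>0$.

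**Part 2.** Let $\beta$ have no partition, and take $y$ and the $\kappa_a$ from Lemma 2. Fix $\rho>0$. We show that, for large $n$, the rule is CM at every profile $\mathbf n$ with
$$|n_r-n/m!|\le\rho\sqrt n\quad\text{for all }r.$$
Letting $\rho\to\infty$ then proves the claim.

Put $\lambda=(\rho+2)\sqrt n$. The profiles $\mathbf y$ with $|\mathbf y_r-n/m!-\lambda y_r|\le\sqrt n$ for all $r$ have probability bounded away from zero as $n\to\infty$. So $f$ is neutral at one of them. Fix such a profile, and let $a=f(\mathbf y)$.

The space $V^\perp$ is spanned by integer vectors. It thus contains an integer vector $\kappa$ within bounded distance of $\lambda\kappa_a$. All coordinates of $\mathbf y'=\mathbf y+\kappa$ are $n/m!+O(\sqrt n)$, so $\mathbf y'$ is a profile for large $n$. It has the same tallies as $\mathbf y$, and
$$\mathbf y'_r\ge n/m!+\rho\sqrt n\quad\text{whenever }\beta(a)\succ_ra.$$

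Let $c=f(\mathbf n)$, and choose $\sigma$ with $\sigma(\beta(a))=c$. Since $V$ is closed under relabeling,
$$f(\sigma\mathbf y')=f(\sigma\mathbf y)=\sigma(a)\ne c.$$
Moreover, $(\sigma\mathbf y')_r\ge n_r$ whenever $c\succ_r\sigma(a)$. Hence $\sigma\mathbf y'$ is a successful manipulation of $\mathbf n$. ∎

## 4 Comparisons and First Choices

**Theorem 2.** *If $m\le2^{k-1}+j$, some asymptotically neutral $V_{k,j}$-rule has positive limit immunity. If $m>2^{k-1}+j$, every asymptotically neutral $V_{k,j}$-rule has limit CM rate 1.*

The positive part comes from a binary search along a cycle of the blocker map. For the negative part, we show that $k$-wise comparisons cannot rule out a signed distribution of rankings in which a long cycle ascends at every step.

### 4.1 Extension Lemma

A *weighting* of a set $S$ is a real function, possibly negative, on the rankings of $S$. For $b\in S$, let $\partial_b$ be the linear operator that deletes $b$ from each ranking. Repeated deletion defines the marginals of a weighting on subsets of $S$.

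A *chain system* on $S$ divides $S$ into sequences, called chains. A weighting *respects* the system if every ranking in its support places each element below its successor in its chain. Removing $b$ from its chain gives the restricted system on $S\setminus\{b\}$.

**Lemma 3.** *Fix a chain system on a nonempty set $S$. For each $b\in S$, let $\mu_b$ be a weighting of $S\setminus\{b\}$ that respects the restricted system. Suppose that $\partial_{b'}\mu_b=\partial_b\mu_{b'}$ for all $b\ne b'$. Then some weighting $\mu$ of $S$ respects the system and satisfies $\partial_b\mu=\mu_b$ for all $b$.*

*Proof.* Let $\iota_b$ insert $b$ immediately below its successor, or in first position if it has no successor. This operator maps weightings that respect the restricted system to weightings that respect the full one. It satisfies $\partial_b\iota_b=\mathrm{id}$, and it commutes with the deletion of any other element except the successor of $b$.

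List $S$ as $b_1,\dots,b_s$, with each element preceding its successor. Set $\nu_0=0$ and
$$\nu_i=\nu_{i-1}+\iota_{b_i}\bigl(\mu_{b_i}-\partial_{b_i}\nu_{i-1}\bigr).$$
Each $\nu_i$ respects the system, and $\partial_{b_i}\nu_i=\mu_{b_i}$. For $h<i$, induction gives
$$\partial_{b_h}\nu_i=\mu_{b_h}+\iota_{b_i}\bigl(\partial_{b_h}\mu_{b_i}-\partial_{b_i}\mu_{b_h}\bigr)=\mu_{b_h}.$$
Take $\mu=\nu_s$. ∎

**Lemma 4.** *Let $\ell>2^{k-1}$. There are weightings $\mu^{(i)}$ of $\mathbb Z/\ell\mathbb Z$, indexed by $i\in\mathbb Z/\ell\mathbb Z$, such that:*

- *each has total weight 1;*
- *all have the same marginals on sets of size at most $k$;*
- *$\mu^{(i)}$ is supported on rankings with $i+1\succ i$.*

*Proof.* Consider a set $S$ of size $s$ with $1\le s\le k$. Link each element to the next element of $S$ around the cycle whenever the forward distance is at most $2^{k-s}$. Since
$$s\,2^{k-s}\le2^{k-1}<\ell,$$
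the links do not close up. They define a chain system $\mathcal C(S)$.

After the removal of $b$, two consecutive members of a restricted chain are consecutive in $S\setminus\{b\}$, at distance at most $2^{k-s+1}$. They are therefore linked in $\mathcal C(S\setminus\{b\})$. So a weighting that respects $\mathcal C(S\setminus\{b\})$ also respects the restriction of $\mathcal C(S)$.

Start with weight 1 on the empty ranking. By Lemma 3 and induction on $|S|$, we obtain weightings $\mu_S$ for all $|S|\le k$ that respect $\mathcal C(S)$ and satisfy $\partial_b\mu_S=\mu_{S\setminus\{b\}}$.

Now fix $i$. Whenever such a set $S$ contains $i$ and $i+1$, these two elements are linked. We can therefore continue the induction to all larger sets, using only the chain $(i,i+1)$ when both elements are present, and singleton chains otherwise. The weighting obtained on the full set is $\mu^{(i)}$. ∎

### 4.2 Threshold Theorem

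*Proof of Theorem 2.* By Theorem 1, it suffices to decide when $V_{k,j}$ has the partition property.

**The case $m\le2^{k-1}+j$.** Let $a_0,a_1,\dots,a_\ell=a_0$ be a cycle of a blocker map $\beta$, with $a_{i+1}=\beta(a_i)$.

If $\ell>2^{k-1}$, fewer than $j$ candidates lie outside the cycle. The best-ranked member of the cycle is then among the first $j$ choices, so the cycle partition lies in $V_{k,j}$.

If $\ell\le2^{k-1}$, call an interval $[i,i']$ *rising* for a ranking if $a_{i'}\succ a_i$. With $h=\lfloor\ell/2\rfloor$, one of $[0,h]$ and $[h,\ell]$ is rising, and both have length at most $2^{k-2}$. Given a rising interval of length at least 2, compare its midpoint with its left endpoint. This identifies a rising half and involves one new candidate.

After at most $k-2$ such steps we reach a rising interval $[i,i+1]$, and we output $a_i$. Each possible run of this search is an event determined by the relative order of at most $k$ candidates. The functions $w_a=\mathbf 1[\text{the output is }a]$ form a partition in $V_{k,j}$.

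**The case $m>2^{k-1}+j$.** Identify $\ell=m-j$ of the candidates with $\mathbb Z/\ell\mathbb Z$, and set $\beta(i+1)=i$. Map the other $j$ candidates into this cycle. Suppose that $(w_a)$ is a partition for $\beta$.

Restrict to rankings that begin with those $j$ candidates in a fixed order. On these rankings, the weights of the $j$ candidates vanish, and every function of the first $j$ choices is constant. The remaining functions $w_i$ thus become linear combinations of functions of the relative order of at most $k$ members of the cycle. They still sum to 1.

Such a function has the same integral against all the weightings of Lemma 4. Also, $w_{i+1}$ vanishes on the support of $\mu^{(i)}$. Therefore
$$1=\sum_i\langle\mu^{(0)},w_{i+1}\rangle=\sum_i\langle\mu^{(i)},w_{i+1}\rangle=0,$$
a contradiction. ∎

**Corollary 1.** *An asymptotically neutral rule has limit CM rate 1 in each of the following cases:*

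1. *$m\ge3$, and the rule depends only on the pairwise majority counts;*
2. *$m\ge4$, and the rule depends only on these counts and on the plurality scores.*

The first case includes Borda, Maximin, Kemeny, Schulze, Ranked Pairs, Nanson, Baldwin and Black. The second includes Theorem 1 of de Panafieu et al. [2026], on Plurality with Runoff.

## 5 Limit Immunity of Summable Rules

The veto counts have the partition property for every $m$, so few totals suffice for positive immunity. We now ask how large the immunity can be.

A Condorcet-consistent rule is CM whenever a strict majority prefers some candidate to the winner, since that majority can rank this candidate first. Its limit immunity is therefore at most the limit probability of a Condorcet winner. That probability is $m^{-1+o(1)}$ as $m\to\infty$ [May, 1971]. A summable rule matches this bound up to the constant in the exponent.

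**Theorem 3.** *There is an absolute constant $C$ such that, for all large $m$, some asymptotically neutral and Condorcet-consistent $U_{197}$-rule $f$ satisfies*
$$I(f)\ge m^{-C}.$$

Throughout this section, $V=U_{197}$, the number $m$ is large, and implicit constants are absolute.

### 5.1 Partitions with Small Fluctuations

Our plan is to give each ballot nonnegative weights whose sum $Z$ is always at most 2 and is usually very close to 1. A polynomial in $Z$ then corrects the sum up to a tiny remainder. We give that remainder to the last candidate on the ballot, who is always ranked below its blocker.

**Lemma 5.** *There are an absolute constant $C_0\ge1$ and a family $\mathcal F\subseteq V$ with the following properties. The family is closed under relabeling, has at most $m^{C_0}$ members, contains the functions $\mathbf 1[c\succ a]$, and satisfies $\|g\|_4\le1$ for all $g\in\mathcal F$. Every blocker map has a partition of the form*
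$$w_a=\sum_{g\in\mathcal F}\alpha_{a,g}\,g+e_a,\qquad\sum_{a,g}|\alpha_{a,g}|\le C_0,\qquad\sum_a\|e_a\|_2\le\frac{C_0}{\sqrt m}.\tag{2}$$
*The set $\mathcal E$ of nonzero remainders $e_a$, over all blocker maps, lies in $V$, is closed under relabeling, and has at most $m^{m+1}$ members.*

*Proof.* Put $s=23$. For a ranking, let $u(c)$ be the number of candidates below $c$, divided by $m$.

**The family.** An *atom* is a function of one of the forms
$$\mathbf 1_E\qquad\text{or}\qquad\mathbf 1_E\cdot\frac{\mathbf 1[c_0\succ c_1\succ\dots\succ c_s]}{u(c_0)}.$$
Here $E$ is determined by the relative order of a set of at most $2s+3=49$ candidates. In the second form, this set contains the distinct candidates $c_0,\dots,c_s$. Throughout, a fraction whose numerator vanishes is read as zero.

Given $u(c_0)=u$, the event $c_0\succ\dots\succ c_s$ has probability at most $(2u)^s/s!\le u^s$. Since $s\ge16$, every atom has $L^{16}$ norm at most 1.

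Let $\mathcal F$ consist of the products of at most four atoms. It has $m^{O(1)}$ members, and Hölder's inequality gives $\|g\|_4\le1$. Each member depends on the positions of at most 196 candidates.

If $\beta$ has a cycle of length at most $s+1$, its cycle partition consists of atoms, and we take $e_a=0$. From now on we assume that it has no such cycle. Then $b,\beta(b),\dots,\beta^{s+1}(b)$ are distinct for every $b$.

**Preliminary weights.** For $1\le i\le s$, define
$$\gamma_b=\mathbf 1\bigl[\beta(b)\succ\beta^2(b)\succ\dots\succ\beta^{s+1}(b)\bigr],$$
$$\eta_{b,i}=\mathbf 1\bigl[\beta(b)\succ\dots\succ\beta^i(b)\ \text{ and }\ \beta^{i+1}(b)\succ\beta^i(b)\bigr].$$
Then $\sum_i\eta_{b,i}=1-\gamma_b$. Write $\bar\gamma=\frac1m\sum_b\gamma_b$.

Let $\chi_{b,b'}$ equal 2 if $\beta(b)\succ\beta(b')$, equal 1 if $\beta(b)=\beta(b')$, and equal 0 otherwise. Put $H_{b,b'}=\gamma_b\gamma_{b'}\chi_{b,b'}$. Since $\chi_{b,b'}+\chi_{b',b}=2$, every ranking satisfies
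$$\frac1{m^2}\sum_{b,b'}H_{b,b'}=\bar\gamma^2.\tag{3}$$

Define
$$v_a=\frac{1+\bar\gamma}{m}\sum_{(b,i):\,\beta^i(b)=a}\eta_{b,i}\;+\;\frac1{m^2}\sum_{b'}H_{a,b'}\,\frac{\mathbf 1[\beta(b')\succ a]}{u(\beta(b'))},\qquad Z=\sum_av_a.$$
Every term is nonnegative and vanishes unless $\beta(a)\succ a$. The $v_a$ are linear combinations of atoms, and the sum of all their coefficients is at most $2s+2$.

Summed over $a$, the first terms give $1-\bar\gamma^2$. The second terms give at most $2\bar\gamma$, because exactly $m\,u(\beta(b'))$ candidates lie below $\beta(b')$. Hence
$$0\le Z\le1-\bar\gamma^2+2\bar\gamma\le2.$$
Using (3), we also obtain
$$Z-1=\frac1{m^2}\sum_{b':\,\gamma_{b'}=1}\frac1{u(\beta(b'))}\sum_bH_{b,b'}\Bigl(\mathbf 1[\beta(b')\succ b]-u(\beta(b'))\Bigr).\tag{4}$$

**Concentration of $Z$.** Generate the ranking from independent utilities $\xi_a$, uniform on $[0,1]$. With probability $1-O(m^{-2})$, the following three statements hold.

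(a) Every $b'$ with $\gamma_{b'}=1$ has $\xi_{\beta(b')}\ge m^{-1/8}$.

(b) Every $c$ has $|u(c)-\xi_c|\le m^{-3/8}$.

(c) Every $b'$ has $\sum_bH_{b,b'}\bigl(\mathbf 1[\xi_b<\xi_{\beta(b')}]-\xi_{\beta(b')}\bigr)=O(m^{5/8})$.

A failure of (a) at a given $b'$ forces 24 specified utilities below $m^{-1/8}$. A union bound gives probability at most $m\cdot m^{-3}$. Statement (b) follows from Hoeffding's inequality.

For (c), join each $b$ to $\beta(b),\dots,\beta^{s+1}(b)$. Every subgraph of the resulting graph has average degree at most $2s+2$, so the graph has a proper coloring with $2s+3$ colors. Fix $b'$ and a color class, and let $A$ be this class with $\beta(b'),\dots,\beta^{s+1}(b')$ removed.

Condition on all utilities outside $A$. This fixes $\xi_{\beta(b')}$ and every $H_{b,b'}$ with $b\in A$. The terms in (c) indexed by $A$ are then independent, centered, and bounded by 2 in absolute value. Their sum exceeds $m^{5/8}$ in absolute value with probability $e^{-\Omega(m^{1/4})}$. A union bound over $b'$ and the colors proves (c), since the removed terms contribute $O(1)$.

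Under (a)–(c), each inner sum in (4) is $O(m^{5/8})$, and each denominator $u(\beta(b'))$ is at least $m^{-1/8}/2$. Thus $|Z-1|=O(m^{-1/4})$. Since $|Z-1|\le1$ always, we conclude that
$$\|(1-Z)^4\|_2=O(1/m).\tag{5}$$

**The partition.** Let $P(z)=(2-z)\bigl(1+(1-z)^2\bigr)$. This cubic is nonnegative on $[0,2]$ and satisfies $zP(z)=1-(1-z)^4$. Set
$$w_a=v_aP(Z)+e_a,\qquad e_a=\mathbf 1[a\text{ is last}]\,(1-Z)^4.$$
These functions lie in $V$, are nonnegative, vanish unless $\beta(a)\succ a$, and sum to 1.

Expanding $v_aP(Z)$ into products of at most four atoms gives the first bound in (2). The $e_a$ have disjoint supports, so Cauchy–Schwarz and (5) give
$$\sum_a\|e_a\|_2\le\sqrt m\,\|(1-Z)^4\|_2=O(m^{-1/2}).$$
Finally, $e_a$ is determined by the pair $(\beta,a)$, and its definition commutes with relabeling. This proves the claims about $\mathcal E$. ∎

### 5.2 Limit Immunity: Lower Bound

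A candidate will now be protected when the profile looks typical, except that unusually few voters rank this candidate near the bottom.

*Proof of Theorem 3.* **Typical deviations.** Let $\lambda=C_1\sqrt{\ln m}$, and define
$$T=\bigl\{z\in V_0^*:\ |z(g)|<\lambda\ \text{ for all }g\in\mathcal F,\quad|z(e)|<\lambda\sqrt m\,\|e\|_2\ \text{ for all }e\in\mathcal E\bigr\}.$$
This set is open, symmetric about the origin, and invariant under relabeling. Since $\operatorname{Var}X(w)\le\|w\|_2^2$, a large enough absolute constant $C_1$ gives
$$\mathbb P(X\notin T)\le2m^{C_0}e^{-\lambda^2/2}+2m^{m+1}e^{-m\lambda^2/2}\le\tfrac12.$$
For any partition from Lemma 5, the bounds (2) give
$$\sum_a\,\sup_{z\in T}|z(w_a)|\le2C_0\lambda.\tag{6}$$

**The advantage of the winner.** Let $q_0=(4C_0)^{-2}$, and choose $q\in[q_0/2,q_0]$ such that $qm$ is an integer. Call a candidate *low* in a ranking if it occupies one of the last $qm$ positions. Set
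$$\varphi_c=q-\mathbf 1[c\text{ is low}],\qquad\Phi_c(w)=\mathbb E[\varphi_cw].$$
Then $\varphi_c\in V$ has mean zero, so $\Phi_c\in V_0^*$.

If $w_a\ne0$ and $\beta(a)$ is low, then $a$ is low too. Two given candidates are both low with probability at most $q^2$. By Hölder's inequality and (2),
$$\sum_a\mathbb E\bigl[w_a\mathbf 1[\beta(a)\text{ is low}]\bigr]\le C_0q^{3/2}+\frac{C_0}{\sqrt m}\le\frac q2.$$
Since the $w_a$ sum to 1, it follows that
$$\sum_a\Phi_{\beta(a)}(w_a)\ge q/2.\tag{7}$$
Similarly, $\Phi_c(\mathbf 1[c\succ a])\ge q/2-q^2\ge q/4$.

**The rule.** Put $\theta=8C_0\lambda/q$ and $G_c=T+\theta\Phi_c$. By (6) and (7),
$$\sum_at_{\beta(a)}(w_a)\ge4C_0\lambda-2C_0\lambda>0.$$
Also $t_c(\mathbf 1[c\succ a])\ge2C_0\lambda-\lambda>0$. Lemma 1 gives an asymptotically neutral, Condorcet-consistent $V$-rule $f$. Since $G_1$ is open, $I(f)\ge\mathbb P(X\in G_1)$.

We have $\Phi_1(w)=\operatorname{Cov}(X(\varphi_1),X(w))$. The formula for a shifted Gaussian density and the symmetry of $T$ therefore give
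$$\mathbb P(X\in G_1)=e^{-\theta^2\|\varphi_1\|_2^2/2}\;\mathbb E\bigl[\mathbf 1_T(X)\cosh(\theta X(\varphi_1))\bigr]\ge\tfrac12e^{-\theta^2/2}.$$
As $\theta^2=O(\ln m)$, this is at least $m^{-C}$. ∎

### 5.3 Comparison with IRV

A candidate $c$ is an SCW if, for every set $S\ni c$ with $|S|\ge2$, more than $n/|S|$ voters rank $c$ first among $S$. De Panafieu et al. [2026, Theorem 2] prove that, with probability tending to 1, IRV is immune exactly when an SCW exists. Appendix A deduces the following estimate.

**Proposition 1.** *We have $I(\mathrm{IRV})\le e^{-\Omega(m)}$ as $m\to\infty$.*

Together with Theorem 3 and the bound at the start of this section, it gives the following.

**Corollary 2.** *As $m\to\infty$, the best limit immunity of an asymptotically neutral, Condorcet-consistent rule is $m^{-\Theta(1)}$. This order is attained by a rule computed from polynomially many totals, whose limit immunity exceeds that of IRV by a factor $e^{\Omega(m)}$.*

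## 6 Future Work

The main remaining question is whether any anonymous and neutral rule, Condorcet-consistent or not, has limit immunity $m^{-o(1)}$. Among Condorcet-consistent rules, the best exponent is unknown, as is whether summable rules attain it. On the practical side, the constant 197 is far from optimized. For small $m$, partitions can be found by linear programming, so Lemma 1 offers a way to search for resistant rules with a prescribed list of precinct totals.

## Appendix A: Limit Immunity of IRV

*Proof of Proposition 1.* Take $V$ to be the space of all functions on $\mathcal R$. Give the rankings independent centered Gaussian weights of variance $1/m!$, and let $\Xi(E)$ be the total weight of $E\subseteq\mathcal R$. The limit deviation can be realized as
$$X(\mathbf 1_E)=\Xi(E)-\frac{|E|}{m!}\,\Xi(\mathcal R).$$

Fix $c$, and let $F_S$ be the event that $c$ is first among $S$. The limit probability that $c$ is an SCW is at most the probability that $X(\mathbf 1_{F_S})\ge0$ for all $S\ni c$.

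For $a\ne c$, let $E_a$ be the event that $a$ is first and $c$ is second. The variables $\Xi(E_a)$ are independent and have variance $1/(m(m-1))$. Each is nonnegative with probability $1/2$, and is at most $-1/m$ with probability greater than $0.15$. Choose
$$S=\{c\}\cup\{a:\Xi(E_a)\ge0\}.$$
By Hoeffding's inequality, except with probability $e^{-\Omega(m)}$,
$$|S|\ge m/4\qquad\text{and}\qquad\sum_{a\notin S}\Xi(E_a)\le-\frac1{10}.$$

The event $F_S$ is the disjoint union of the $E_a$ with $a\notin S$ and of an event $F'$ that meets none of the $E_a$. Given all the $\Xi(E_a)$, the variable $\Xi(F')$ is a centered Gaussian of variance at most $1/|S|$. So, except with a further probability $e^{-\Omega(m)}$, we have $\Xi(F')\le1/40$ and $|\Xi(\mathcal R)|\le m/80$. In that case
$$X(\mathbf 1_{F_S})\le-\frac1{10}+\frac1{40}+\frac1{20}<0.$$
A union bound over the $m$ choices of $c$ completes the proof. ∎
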